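\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Optimal domains without variational structure]{Optimal domains for rough elliptic operators without variational structure: a sharp ellipticity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the principal Dirichlet eigenvalue of a uniformly elliptic operator with measurable coefficients among open sets of prescribed volume in a bounded container. No variational structure is assumed. In non-divergence form there is a sharp threshold. If the ellipticity ratio is smaller than $(d+1)/(d-1)$, an open minimizer exists and its eigenfunction is H\"older continuous. For every ratio larger than $(d+1)/(d-1)$ there is an operator for which no open set is a minimizer. In divergence form there is no threshold: an open minimizer exists for all real, possibly non-symmetric, coefficients, and the product of its eigenfunction and adjoint eigenfunction vanishes quadratically on the free boundary. The existence proof rests on an inequality for exchanging volume between one ball and many smaller ones, which replaces both the Rayleigh quotient and the Lagrange multiplier.
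\end{abstract}

\maketitle

\section{Introduction}

Which open set of given volume has the lowest principal Dirichlet eigenvalue for a given elliptic operator? When the coefficients are rough, it is not clear that there is such a set. Let $d\ge2$, and let $A$ be a measurable field of real $d\times d$ matrices on $\R^d$ with $A\xi\cdot\xi\ge\theta|\xi|^2$ and $|A\xi|\le\Theta|\xi|$, where $0<\theta\le\Theta$. We consider the two operators
\[
Lu=\nabla\cdot(A\nabla u)\qquad\text{and}\qquad Lu=\tr(A\,D^2u).
\]
For the first one, with $A$ symmetric, Snelson and Teixeira \cite{ST} proved that an open minimizer exists, that its eigenfunction is H\"older continuous, and that it grows at most linearly from the free boundary. Their argument starts from the Rayleigh quotient. This paper determines what happens when there is no such quotient. The answer depends on the form of the operator and, in non-divergence form, on the size of $\Theta/\theta$.

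We first fix the meaning of the eigenvalue. In divergence form, a \emph{solution} is a continuous weak solution in $H^1_{\rm loc}$. In non-divergence form, it is a continuous function in $W^{2,2}_{\rm loc}$ satisfying the equation almost everywhere. In that case the Dirichlet problem can be ill posed \cite{Na}, so we always take $A$ symmetric and either uniformly continuous or subject to the Cordes condition
\begin{equation}\label{e:cordes}
(\tr A)^2\ge(d-1+\eps_0)\tr(A^2)\qquad\text{for some }\eps_0>0 .
\end{equation}
This condition is automatic if $d=2$, and also if $\Theta/\theta<(d+1)/(d-1)$ (see Section \ref{s:estimates}). For a smooth bounded open set $D$, let $\lambda_1(D)$ be the least $\lambda$ for which $-Lu=\lambda u$ has a nontrivial nonnegative solution vanishing on $\partial D$. For any bounded open set $\Omega$, put
\[
\lambda_1(\Omega)=\inf\{\lambda_1(D): D\Subset\Omega\text{ smooth}\}.
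\]
This is the minimum of the Rayleigh quotient in the setting of \cite{ST}, and the eigenvalue of Berestycki, Nirenberg and Varadhan \cite{BNV} for non-divergence operators with continuous coefficients.

\subsection{Main results}
Let $B\subset\R^d$ be a bounded connected open set with smooth boundary, let $0<V<|B|$, and define
\[
\mathcal C_V=\{\Omega\subset B\text{ open}: |\Omega|=V\},\qquad \lambda_*(V)=\inf_{\Omega\in\mathcal C_V}\lambda_1(\Omega).
\]
By monotonicity, allowing $|\Omega|\le V$ does not change the infimum.

\begin{theorem}\label{t:exist}
Assume one of the following:
\begin{enumerate}
\item[(a)] $L$ is in divergence form, with $A$ not necessarily symmetric;
\item[(b)] $L$ is in non-divergence form and $\Theta/\theta<(d+1)/(d-1)$;
\item[(c)] $L$ is in non-divergence form and $A$ is uniformly continuous.
\end{enumerate}
Then $\lambda_*(V)$ is attained by a connected set $\Omega_*\in\mathcal C_V$ that satisfies
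\begin{equation}\label{e:density}
|B_r(x)\setminus\Omega_*|\ge c\,r^d\qquad\text{for all }x\notin\Omega_*,\ 0<r\le1 .
\end{equation}
Its principal eigenfunction $u_*$, extended by zero, satisfies $\|u_*\|_{C^\alpha(\R^d)}\le C\|u_*\|_{L^\infty}$. Every minimizer in $\mathcal C_V$ is obtained by deleting a null set from a minimizer with these properties. The constants $c,C,\alpha>0$ depend only on $d,\theta,\Theta,B,V$ and, in case \textup{(c)}, on the modulus of continuity of $A$.
\end{theorem}

The number $(d+1)/(d-1)$ cannot be replaced by a larger one, in any dimension.

\begin{theorem}\label{t:nonexist}
Let $B$ be a ball, $0<V<|B|$, and $\Theta/\theta>(d+1)/(d-1)$. There is a symmetric measurable $A$ with $\theta I\le A\le\Theta I$, satisfying \eqref{e:cordes}, such that for $Lu=\tr(AD^2u)$ the infimum $\lambda_*(V)$ is not attained in $\mathcal C_V$. One can take $A=\theta I$ outside a set of arbitrarily small measure.
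\end{theorem}

In the plane, for example, every non-divergence operator with $\Theta/\theta<3$ has an optimal domain, and this fails for each ratio above $3$.

In divergence form, the linear growth of \cite{ST} becomes a bound for a product.

\begin{theorem}\label{t:growth}
In case \textup{(a)}, let $\Omega_*$ and $u_*$ be as in Theorem \ref{t:exist}, and let $m_*$ be the principal eigenfunction of $\nabla\cdot(A^T\nabla\,\cdot\,)$ on $\Omega_*$. If $x_0\in\partial\Omega_*\cap B$ and $r\le c\dist(x_0,\partial B)$, then
\[
\sup_{B_r(x_0)}u_*\,\sup_{B_r(x_0)}m_*\le Cr^2\,\|u_*\|_{L^\infty}\|m_*\|_{L^\infty},
\]
where $c,C>0$ depend only on $d,\theta,\Theta,B,V$.
\end{theorem}

For symmetric $A$ we have $m_*=u_*$, so Theorems \ref{t:exist} and \ref{t:growth} give new proofs of the existence, continuity and growth results of \cite{ST}.

\subsection{Related work}
For self-adjoint operators, Buttazzo and Dal Maso \cite{BDM} proved existence among quasi-open sets. Openness and further regularity have been obtained by viewing the eigenfunction as a minimizer of a functional of Alt--Caffarelli type \cite{AC}. See \cite{BHP,BrL} for the Laplacian, \cite{Wa,Tr} for Lipschitz and H\"older coefficients, and \cite{ST} for measurable ones. Feldman \cite{Fe} discusses the difficulty of imposing an exact volume constraint in a heterogeneous medium. Recently De Philippis, Hirsch and Nahon \cite{DHN} proved optimal regularity for energy minimizers without using a maximum principle. Our situation is the opposite one: there is a maximum principle but no energy.

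Much less is known for non-self-adjoint operators. Hamel, Nadirashvili and Russ \cite{HNR} proved rearrangement inequalities for operators with drift. For $-\Delta+b\cdot\nabla$, Russ, Trey and Velichkov \cite{RTV} obtained quasi-open minimizers, and proved regularity when $b$ is a gradient, in which case a weighted Rayleigh quotient is available. In non-divergence form there are Faber--Krahn type results for particular rotation invariant operators, such as \cite{BL,CF}. We know of no earlier existence or non-existence theorem for open minimizers of a given non-divergence operator with rough coefficients, or of a divergence form operator with rough non-symmetric coefficients.

\subsection{Proof summary}
The threshold is visible on the radial operators of Gilbarg--Serrin \cite{GS} and Pucci \cite{Pu}. If $A$ has eigenvalue $1$ in the radial direction and $K>1$ in the tangential ones, then $L|x|^{-N}=0$ for $N=(d-1)K-1$. Removing a ball of radius $s$ at the origin raises the eigenvalue by about $s^N$ and frees a volume $s^d$. Such a hole is profitable when $N>d$, that is, when $K>(d+1)/(d-1)$. Theorem \ref{t:nonexist} is proved by placing so many of these structures that every admissible open set contains one. Below the threshold, the weak Harnack inequality holds with an exponent $p>1$ (Lemma \ref{l:p}). This says that no set of small volume, whatever its shape, is such a cheap hole.

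The main difficulty is to use this information with no energy and no scaling. As in \cite{AAC}, we move volume from one place to another. We measure the importance of a ball by
\[
I(x,r)=r^{-2}\sup_{B_r(x)}u\int_{B_r(x)}m ,
\]
where $u$ and $m$ are the eigenfunction and the adjoint eigenfunction. Lemma \ref{l:exchange} bounds the gain from filling any number of balls by the value of $I$ on a single ball that is emptied. Its proof uses only subsolutions. We apply it twice, in opposite directions, to a given ball and a family of much smaller balls elsewhere. All the values of $I$ then cancel. What remains is a superlinear inequality for the density of the complement (Proposition \ref{p:key}), which we iterate. A related iteration on the density of the zero set is used in \cite{DHN}.

\subsection{Open questions about the optimal domain}
We do not settle the critical ratio $\Theta/\theta=(d+1)/(d-1)$, where the cost and the volume of a hole are of the same order. The estimate \eqref{e:density} is one of the two density bounds asked for in \cite{ST}; the lower bound for $|B_r(x)\cap\Omega_*|$ is not treated here. We also do not know whether each factor in Theorem \ref{t:growth} is $O(r)$ when $A$ is not symmetric.

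\subsection{Organization of the paper}
Section \ref{s:estimates} collects the linear theory. Section \ref{s:exchange} proves the exchange inequality. Theorems \ref{t:exist}, \ref{t:growth} and \ref{t:nonexist} are proved in Sections \ref{s:exist}, \ref{s:growth} and \ref{s:nonexist}.

\section{Elliptic estimates}\label{s:estimates}

Unless stated otherwise, constants depend only on the quantities listed in Theorem \ref{t:exist}. All balls have radius at most $2+\diam B$.

\subsection{Smooth coefficients}
When $A$ is smooth, differential inequalities for continuous functions are understood in the sense of distributions. The maximum of two subsolutions is then a subsolution. The following estimates hold for both forms of $L$ and every value of $\Theta/\theta$, with constants independent of the smoothness of $A$; see \cite[Chapters 8 and 9]{GT}.
\begin{itemize}
\item[(H1)] There is $p>0$ such that $w\ge0$ and $Lw\le0$ in $B_{2r}$ imply $\big(\fint_{B_r}w^p\big)^{1/p}\le C\inf_{B_r}w$.
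\item[(H2)] The solution of $-L\tau=1$ in $B_r$, $\tau=0$ on $\partial B_r$, satisfies $\tau\le Cr^2$ in $B_r$ and $\tau\ge cr^2$ in $B_{r/2}$.
\end{itemize}
In non-divergence form, (H2) follows by comparison with $r^2-|x|^2$. In divergence form, the lower bound follows by testing the equation in $B_{r/2}$ with a cutoff and with the solution itself, and then using (H1) with $p=1$.

By (H1) and (H2), $\lambda_1(B_r)\le Cr^{-2}$. Fix $\bar\lambda$ exceeding this bound by $2$ for some ball in $B$ of volume at most $V$. We also have Harnack's inequality:
\begin{itemize}
\item[(H3)] If $h\ge0$ and $Lh+q h=0$ in $B_{2r}$, with $0\le q(x)\le\bar\lambda$, then $\sup_{B_r}h\le C\inf_{B_r}h$.
\end{itemize}

Suppose that $0\le w\le M$ and $Lw\ge-a$ in $B_{2r}$, with $a\geq 0$, and that $|B_r\cap\{w\le M/2\}|\ge\eta|B_r|$. Applying (H1) to $M-w+a\tau$, with $\tau$ as in (H2) for $B_{2r}$, gives
\begin{equation}\label{e:decay}
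\sup_{B_r}w\le(1-c\eta^{1/p})M+Car^2 .
\end{equation}
Using this in a small ball centered at a maximum point, we find $v_0>0$ such that
\begin{equation}\label{e:v0}
u\ge0,\quad Lu+\bar\lambda u\ge0\ \text{ in }\R^d,\quad \max u=1\qquad\Longrightarrow\qquad|\{u>1/2\}|\ge v_0 .
\end{equation}

The restriction on $\Theta/\theta$ enters the estimates through the next lemma. The use of Green's functions in its proof is in the spirit of \cite{Ba}.

\begin{lemma}\label{l:p}
If $A$ is smooth and one of \textup{(a), (b), (c)} holds, then \textup{(H1)} holds with some $p>1$.
\end{lemma}

\begin{proof}
Case (a) is \cite[Theorem 8.18]{GT}. In case (b), rescale to $r=1$ and choose $N$ and $p>1$ with $(d-1)\Theta/\theta-1<N<d/p$. Then $N>0$ and, for $x\neq0$,
\[
L|x|^{-N}\ge N|x|^{-N-2}\big((N+1)\theta-(d-1)\Theta\big)\ge0 .
\]
Let $G$ be the Green function of $L$ in $B_{7/4}$ and let $g=G(\cdot,y)$. We claim that
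\begin{equation}\label{e:green}
g(x)\le C|x-y|^{-N}\inf_{B_1}g\qquad\text{for }x\in B_1 .
\end{equation}
Put $\rho=|x-y|$. If $\rho\ge1/16$, then $g\ge cg(x)$ in $B_{1/32}(x)$ by (H3), and (H1), with any positive exponent, gives \eqref{e:green}. If $\rho<1/16$, a Harnack chain gives $g\ge cg(x)$ on the connected set $\partial B_\rho(y)$. Compare $g$ with $cg(x)\rho^N(|\cdot-y|^{-N}-2^N)$ in $B_{1/2}(y)\setminus B_\rho(y)$. This gives $g\ge cg(x)\rho^N$ in $B_{1/4}(y)\setminus B_{1/8}(y)$, and \eqref{e:green} follows from (H1) again.

Since $Np<d$, \eqref{e:green} implies $\|G(\cdot,y)\|_{L^p(B_1)}\le C\inf_{B_1}G(\cdot,y)$. Given $w$ as in (H1), write $w=w_0+\int G(\cdot,y)\dd\mu(y)$ in $B_{7/4}$, where $\mu=-Lw\ge0$ and $w_0$ is a nonnegative solution. By (H3) and Minkowski's inequality,
\[
\|w\|_{L^p(B_1)}\le C\inf_{B_1}w_0+C\int\inf_{B_1}G(\cdot,y)\dd\mu(y)\le C\inf_{B_1}w .
\]

In case (c), on each sufficiently small ball a linear change of variables reduces us to (b). A covering argument finishes the proof.
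\end{proof}

\subsection{Rough coefficients}
We check that (b) implies \eqref{e:cordes}. Let $K=\Theta/\theta$. From $\tr\big((A-\theta I)(\Theta I-A)\big)\ge0$ we get
\[
\tr(A^2)\le(\Theta+\theta)\tr A-d\theta\Theta\le\frac{(K+1)^2}{4Kd}(\tr A)^2\le\frac{d}{d^2-1}(\tr A)^2 ,
\]
so one can take $\eps_0=1/2$.

We write $L_n\to L$ if the $L_n$ have smooth coefficients $A_n\to A$ almost everywhere, with the same constants $\theta,\Theta$ and, in non-divergence form, the same $\eps_0$ or modulus of continuity. Mollification provides such a sequence, since all these conditions are convex. A bounded open set $U$ is called \emph{regular} if $|B_r(x)\setminus U|\ge c_Ur^d$ for some $c_U>0$, all $x\notin U$ and all $r\le1$. The next two lemmas do not require (a), (b) or (c).

\begin{lemma}\label{l:rough}
The strong maximum principle and Harnack's inequality hold for solutions of $L$. If $U$ is regular and $f\in L^\infty(U)$, there is a unique solution $G_Uf\in C(\overline U)$ of $-Lw=f$ in $U$ vanishing on $\partial U$. The operator $G_U$ preserves positivity, and $\|G_Uf\|_{C^\alpha(\overline U)}\le C\|f\|_{L^\infty}$, where $\alpha$ and $C$ depend on $c_U$. If $L_n\to L$, then $G_U^{L_n}\to G_U$ in the operator norm of $L^\infty(U)$.
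\end{lemma}

\begin{proof}
For smooth coefficients this is classical, and the H\"older bound at the boundary comes from iterating \eqref{e:decay}. We give the approximation argument in non-divergence form. In divergence form it is the same, with $H^1$ in place of $W^{2,2}$.

If $O$ is a ball and $z\in W^{2,2}\cap H^1_0(O)$, then $\|z\|_{W^{2,2}(O)}\le C\|L_nz\|_{L^2(O)}$ uniformly in $n$, and the corresponding interior estimate holds. See \cite{Ta} under \eqref{e:cordes} and \cite[Chapter 9]{GT} for continuous coefficients. Suppose $Lw+\lambda w=f$ near $\overline O$, with $O$ small and $f$ bounded. Let $w^n$ be mollifications of $w$, and solve $L_nz_n+\lambda z_n=f$ in $O$ with $z_n=w^n$ on $\partial O$. Then $(L_n+\lambda)(z_n-w^n)\to0$ in $L^2$, so $z_n\to w$ in $W^{2,2}(O)$. Hence the weak Harnack and Harnack inequalities pass to $w$. This gives the strong maximum principle and uniqueness.

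If $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty$, the functions $G_U^{L_n}f_n$ are bounded in $C^\alpha(\overline U)$ and in $W^{2,2}_{\rm loc}(U)$. Every limit point solves $-Lw=f$. So $G_Uf$ exists, inherits these bounds, and is the uniform limit of $G_U^{L_n}f_n$. For the same reason $G_Uf_n\to G_Uf$ uniformly. Since bounded sequences in $L^\infty$ have weakly-$*$ convergent subsequences, norm convergence follows.
\end{proof}

\begin{lemma}\label{l:eigen}
Let $U$ be nonempty and regular.
\begin{enumerate}
\item[(i)] $1/\lambda_1(U)$ is the spectral radius of $G_U$, and it has a nonnegative eigenfunction. If $L_n\to L$, then $\lambda_1^{L_n}(U)\to\lambda_1(U)$.
\item[(ii)] If $z$ is bounded, $z\not\equiv0$ and $0\le z\le\lambda G_Uz$, then $\lambda_1(U)\le\lambda$.
\item[(iii)] If $U$ is connected, $x\in\partial U$ and $r>0$, then $\lambda_1(U\cup B_r(x))<\lambda_1(U)$.
\end{enumerate}
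\end{lemma}

\begin{proof}
For smooth $D\Subset U$, the maximum principle gives $\|G_U-G_D\|\le\sup_{U\setminus D}G_U1$, which tends to $0$ as $D$ exhausts $U$. The spectral radius is monotone among positive operators and continuous at compact operators. So (i) follows from the Krein--Rutman theorem and Lemma \ref{l:rough}. Iterating the inequality in (ii) gives $\|G_U^k\|\ge\lambda^{-k}$, which proves (ii).

For (iii), let $\lambda=\lambda_1(U)$, with eigenfunction $u>0$, and suppose that $U'=U\cup B_r(x)$ has the same eigenvalue. Exhausting $U'$ and using Harnack's inequality, we obtain a solution $\phi>0$ of $L\phi+\lambda\phi=0$ in $U'$. Let $\sigma$ be the maximum of $u/\phi$ on the nonempty compact set $E=\{\lambda G_U1\ge1/2\}\subset U$. The function $w=(u-\sigma\phi)_+$ vanishes on $E\cup\partial U$. In $\{w>0\}$, the maximum principle gives $w\le\lambda G_Uw\le\frac12\|w\|_{L^\infty}$. Hence $w=0$. Now $\sigma\phi-u\ge0$ vanishes at a point of $U$, so it vanishes throughout $U$. This contradicts $\phi(x)>0=u(x)$.
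\end{proof}

\section{Exchanging volume}\label{s:exchange}

In this section $A$ is smooth and $0<\lambda\le\bar\lambda$. A \emph{competitor} is a continuous function $v\ge0$, $v\not\equiv0$, with compact support in $B$, such that $Lv+\lambda v\ge0$ in $\R^d$. If $U$ is a smooth open set containing $\supp v$, then $v\le\lambda G_Uv$. By Lemma \ref{l:eigen}(ii),
\begin{equation}\label{e:competitor}
\lambda_1(U)\le\lambda .
\end{equation}
Such sets $U\Subset B$ exist with $|U|$ arbitrarily close to $|\supp v|$.

We use two operations on competitors. The first one fills a ball and makes the differential inequality strict.

\begin{lemma}\label{l:fill}
Let $u$ be a competitor and let $B_r\Subset O\Subset B$ be balls. Let $h$ solve $Lh=-\lambda u$ in $O$, with $h=u$ outside $O$. Then $h$ is a competitor. In $O$ we have $h\ge u$ and $L(h-u)\le0$, and $h$ solves an equation as in \textup{(H3)}. Moreover there is a competitor $v$ with $u\le v\le h$ and
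\[
Lv+\lambda v\ge c\,(\diam O)^{-2}\,g\,1_{B_r},\qquad g=\inf_{B_r}(h-u).
\]
\end{lemma}

\begin{proof}
We have $L(h-u)\le0$ in $O$, so $h\ge u$. Either $h\equiv0$ in $O$, or $h>0$ and (H3) applies with $q=\lambda u/h$. Let $\tau=G_O1_{B_r}$ and $v=h-g\tau/\max\tau$. Comparison in $O\setminus B_r$ shows that $v\ge u$. In $O$,
\[
Lv=-\lambda u+(g/\max\tau)1_{B_r},
\]
and $\max\tau\le C(\diam O)^2$ by (H2). For $\delta>0$, the function $\max(u,v-\delta)$ equals $u$ near $\partial O$ and outside $O$. So it satisfies $L\max(u,v-\delta)\ge-\lambda u$ in $\R^d$. Letting $\delta\to0$ gives $Lv\ge-\lambda u\ge-\lambda v$ across $\partial O$. The same argument applies to $h$.
\end{proof}

The second operation empties a ball on which a competitor is comparatively small. A thin shell around the ball is fed, through a thin tube, from a point where the competitor is large.

\begin{lemma}\label{l:empty}
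For each $\sigma>0$ there is $C_\sigma\ge1$ with the following property. If $B_{2\rho}(y)\Subset B$ and $v$ is a competitor with
\[
\sup_{B_\rho(y)}v>C_\sigma\sup_{B_{\rho/2}(y)}v,
\]
then there is a competitor $v'$ with $|\supp v'|\le|\supp v\setminus B_{\rho/2}(y)|+\sigma\rho^d$.
\end{lemma}

\begin{proof}
Take $y=0$ and $0<s<\rho/10$. Let $M=v(x_1)$ be the maximum of $v$ on $\overline{B_\rho}$, so that $|x_1|>\rho/2$. Let $h$ be the competitor given by Lemma \ref{l:fill} for $v$ and $O=B_s(x_1)$. By (H3), $h\ge c_0M$ in $B_{s/2}(x_1)$.

Put $a=\rho/2-2s$. Let $\Gamma$ be the union of $\partial B_a$ and the radial segment joining it to $x_1$. Choose a smooth open set $S$ lying between the $s$-neighborhood and the $2s$-neighborhood of $\Gamma$. Let $P$ be the continuous function that equals $1$ on $\overline{B_{s/4}(x_1)}$, vanishes outside $S$, and solves $LP=0$ in the rest of $S$. Then $0\le P\le1$ and $LP\ge0$ outside $\overline{B_{s/4}(x_1)}$. Also $LP\le0$ in $S$, so (H1), applied along a chain of balls centered on $\Gamma$, gives $P\ge c_1$ on $\Gamma$. Here $c_1>0$ depends on $s/\rho$. Define
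\[
v'=c_0MP\ \text{ in }B_a,\qquad v'=\max(h,c_0MP)\ \text{ outside }B_a .
\]
If $C_\sigma\ge1/(c_0c_1)$, then $h=v<c_0MP$ near $\partial B_a$, so $v'=c_0MP$ there. In $B_{s/2}(x_1)$ we have $v'=h$. Hence $v'$ is a competitor. Its support lies in $(\supp v\setminus B_a)\cup\overline S$, and $|\overline S|+|B_{\rho/2}\setminus B_a|\le Cs\rho^{d-1}$. It remains to choose $s/\rho$ small in terms of $\sigma$.
\end{proof}

From here until the end of Section \ref{s:growth}, one of (a), (b), (c) holds and $p>1$ is given by Lemma \ref{l:p}.

Let $D\Subset B$ be smooth and connected, with $|D|\le V$ and $\lambda=\lambda_1(D)\le\bar\lambda$. We call $D$ \emph{$\eps$-optimal} if every open $U\subset B$ with $\lambda_1(U)\le\lambda$ has $|U|\ge|D|-\eps$. By \eqref{e:competitor}, every competitor then satisfies
\begin{equation}\label{e:opt}
|\supp v|\ge|D|-\eps .
\end{equation}
Let $u$ and $m$ be the positive principal eigenfunctions of $L$ and of its adjoint $L^*$ on $D$. We extend them by zero and normalize them to have maximum $1$. Note that $u$ is a competitor. Set
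\[
\eta(x,r)=\frac{|B_r(x)\setminus D|}{|B_r|},\qquad I(x,r)=r^{-2}\sup_{B_r(x)}u\int_{B_r(x)}m .
\]

Apply Lemma \ref{l:fill} with $O=B_{2r}(x)$. Since $h-u=h$ outside $D$, (H1) and (H3) give $g\ge c\,\eta(x,r)^{1/p}\sup_{B_r(x)}u$. We can do this in finitely many disjoint balls $B_{2r_i}(x_i)\Subset B$ at once. The result is a competitor $v$, with $u\le v\le C$ and $v=u$ outside these balls, such that
\begin{equation}\label{e:slack}
Lv+\lambda v\ge f:=c\sum_i\eta(x_i,r_i)^{1/p}\,r_i^{-2}\Big(\sup_{B_{r_i}(x_i)}u\Big)1_{B_{r_i}(x_i)} .
\end{equation}

\begin{lemma}[Exchange inequality]\label{l:exchange}
Let $D$ be $\eps$-optimal and $\kappa>0$. Let $B_{2\rho}(y)\Subset B$, and let $B_{2r_i}(x_i)\Subset B$ be finitely many balls, disjoint from each other and from $B_\rho(y)$. If
\[
|D\cap B_{\rho/2}(y)|\ge\kappa\rho^d\qquad\text{and}\qquad\eps+\sum_i|B_{2r_i}(x_i)\setminus D|\le\tfrac12\kappa\rho^d,
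\]
then, with $C$ depending also on $\kappa$,
\[
\sum_i\eta(x_i,r_i)^{1/p}I(x_i,r_i)\le C\,I(y,\rho).
\]
\end{lemma}

\begin{proof}
Let $v$ and $f$ be as in \eqref{e:slack}. Let $Q=T\rho^{-2}1_{B_\rho(y)}$, with $T$ large and to be chosen. Since $Q\not\equiv0$ in the connected set $D$, the principal eigenvalue of $-L+Q$ on $D$ exceeds $\lambda$. So there is $w\ge0$ with
\[
Lw+\lambda w=Qw-f\ \text{ in }D,\qquad w=0\ \text{ on }\partial D .
\]
Extend $w$ by zero and put $M=\sup_{B_\rho(y)}w$. Integrating the equation against $m$ gives
\begin{equation}\label{e:pair}
\int fm=\int Qwm\le T\rho^{-2}M\int_{B_\rho(y)}m .
\end{equation}
It therefore suffices to prove $M\le C\sup_{B_\rho(y)}u$.

The extended function satisfies $Lw+\lambda w\ge Qw-f$ in $\R^d$. In $B_\rho(y)$ we have $f=0$, so $Lw\ge aw$ there with $a=T\rho^{-2}/2$, if $T$ is large. Choose $t=ca^{-1/2}$ so that the function $\tau$ of (H2) for any ball $B_t(z)$ satisfies $a\tau\le1$. If $B_t(z)\subset B_\rho(y)$, then $\phi=(1-a\tau/2)\sup_{B_t(z)}w$ satisfies $L\phi\le a\phi$. By comparison, $w(z)\le(1-c)\sup_{B_t(z)}w$. Iterating,
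\begin{equation}\label{e:absorb}
\sup_{B_{\rho/2}(y)}w\le Ce^{-c\sqrt T}M .
\end{equation}

By \eqref{e:slack}, $v+w$ is a competitor. Its support contains $D$ and lies in the closure of $D\cup\bigcup_iB_{2r_i}(x_i)$. If Lemma \ref{l:empty} applied to it with $\sigma=\kappa/4$, we would get a competitor whose support has measure at most
\[
|D|+\sum_i|B_{2r_i}(x_i)\setminus D|-\kappa\rho^d+\tfrac14\kappa\rho^d<|D|-\eps .
\]
This contradicts \eqref{e:opt}. Since $v=u$ in $B_\rho(y)$, we conclude from \eqref{e:absorb} that
\[
M\le\sup_{B_\rho(y)}(v+w)\le C_\sigma\sup_{B_{\rho/2}(y)}(v+w)\le C_\sigma\Big(\sup_{B_\rho(y)}u+Ce^{-c\sqrt T}M\Big).
\]
Fix $T$ so large that the last term can be absorbed, and use \eqref{e:pair}.
\end{proof}

\section{Existence and H\"older continuity}\label{s:exist}

We keep the notation of the previous section. First we show that there are many balls in which volume can be either added or removed.

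\begin{lemma}\label{l:many}
There are $c,r_0>0$ and $\kappa\in(0,|B_{1/2}|/2)$ such that, for $\rho\le r_0$, there are at least $c\rho^{1-d}$ disjoint balls $B_{2\rho}(x_i)\Subset B$ with
\begin{equation}\label{e:balanced}
|B_{\rho/2}(x_i)\cap D|\ge\kappa\rho^d\qquad\text{and}\qquad|B_{\rho/2}(x_i)\setminus D|\ge\kappa\rho^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\eta(\cdot,\rho/2)$, so that $|\nabla\varphi|\le C/\rho$. By \eqref{e:v0}, $v_0\le|D|\le V<|B|$. We can therefore fix a smooth connected $B'\Subset B$ and $a\in(0,1/4)$, independent of $D$, such that $2a\le\fint_{B'}\varphi\le1-2a$ for small $\rho$.

Let $E=B'\cap\{a<\varphi<1-a\}$. If $|E|\le a|B'|/2$, then $B'\cap\{\varphi\le a\}$ and $B'\cap\{\varphi\ge1-a\}$ both have measure at least $a|B'|/2$. Poincar\'e's inequality for $\min(\max(\varphi,a),1-a)$ then gives $c\le\int_E|\nabla\varphi|\le C|E|/\rho$. So $|E|\ge c\rho$ in all cases. Take for $\{x_i\}$ a maximal $4\rho$-separated subset of $E$, and put $\kappa=a|B_{1/2}|$.
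\end{proof}

\begin{proposition}\label{p:key}
Let $D$ be $\eps$-optimal. If $B_{2r}(x)\Subset B$ and $\eps\le r^{d+1}$, then
\[
\eta(x,r)\le C\big(\eta(x,2r)+r\big)^p .
\]
\end{proposition}

\begin{proof}
Put $\eta'=\eta(x,2r)+r$. We may assume that $\eta'$, and hence $r$, is smaller than any given constant, since otherwise the claim is trivial. In particular $|D\cap B_{r/2}(x)|\ge\kappa r^d$, and $I(x,r)>0$. Define $\rho$ by
\[
\tfrac12\kappa\rho^d=(1+|B_2|)\,\eta'r^d .
\]
Then $cr^{1+1/d}\le\rho\le r$. Let $k$ be the largest integer with $k|B_{2\rho}|\le\kappa r^d/4$. Since $\eta'$ is small, $k\ge c/\eta'$.

Of the balls given by Lemma \ref{l:many} at scale $\rho$, at most $C(r/\rho)^d$ meet $B_{2r}(x)$. Also $k\le C(r/\rho)^d$. Now $(r/\rho)^d/\rho^{1-d}=r^d/\rho\le Cr^{d-1-1/d}$, which is small because $d\ge2$. So we can choose $k$ of these balls, $B_{2\rho}(x_1),\dots,B_{2\rho}(x_k)$, all disjoint from $B_{2r}(x)$.

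Apply Lemma \ref{l:exchange}, emptying $B_r(x)$ and filling these $k$ balls. This is allowed because $\eps+k|B_{2\rho}|\le\kappa r^d/2$. Since $\eta(x_i,\rho)\ge c$ by \eqref{e:balanced}, we get
\[
\sum_{i=1}^kI(x_i,\rho)\le C\,I(x,r).
\]
Next, for each $i$, apply Lemma \ref{l:exchange} emptying $B_\rho(x_i)$ and filling $B_{2r}(x)$. This is allowed because $\eps+|B_{2r}(x)\setminus D|\le\kappa\rho^d/2$, by the choice of $\rho$. We get
\[
\eta(x,r)^{1/p}I(x,r)\le C\,I(x_i,\rho).
\]
Summing over $i$ and dividing by $I(x,r)$ gives $\eta(x,r)^{1/p}\le C/k\le C\eta'$.
\end{proof}

The constants above do not depend on the smoothness of $A$, so we can pass to the limit. From now on $L$ is the operator of Theorem \ref{t:exist}.

\begin{proposition}\label{p:limit}
Let $L_n\to L$, and let $D_n$ be $\eps_n$-optimal for $L_n$, with $\eps_n\to0$ and $\lambda_n=\lambda_1^{L_n}(D_n)\to\lambda$. Let $u_n$ and $\eta_n$ be the corresponding eigenfunctions and densities. Along a subsequence, there is a nonempty open set $\Omega_*\subset B$ with the following properties.
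\begin{enumerate}
\item[(i)] $|\Omega_*\setminus D_n|\to0$.
\item[(ii)] $\lim_n\eta_n(x,r)\ge c$ for all $x\notin\Omega_*$ and $r\le1$. In particular \eqref{e:density} holds.
\item[(iii)] $u_n\rightharpoonup\bar u$ weakly-$*$ in $L^\infty$, and $z=\lambda G_{\Omega_*}\bar u$ satisfies $\bar u\le z$ and $\max z\ge1$. In particular $\lambda_1(\Omega_*)\le\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pass to a subsequence along which $1_{\R^d\setminus D_n}\rightharpoonup\zeta$ and $u_n\rightharpoonup\bar u$ weakly-$*$. Let $\Omega_*$ be the set of points near which $\zeta=0$ almost everywhere. It is open, lies in $B$, and satisfies (i). Write $\eta(x,r)=\fint_{B_r(x)}\zeta=\lim_n\eta_n(x,r)$. The inequality of Proposition \ref{p:key} holds for this $\eta$ whenever $B_{2r}(x)\Subset B$.

We claim that there are $\eta_1,r_1>0$ such that, if $r\le r_1$ and $\eta(x_0,4r)\le\eta_1$, then $x_0\in\Omega_*$. Since $\zeta=1$ outside the smooth set $B$, these assumptions force $B_{2r}(x_0)\Subset B$ when $\eta_1$ is small. For $x\in B_r(x_0)$, let $b_j=\eta(x,2^{-j}r)+2^{-j}r$. Then
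\[
b_0\le4^d\eta_1+r_1,\qquad b_{j+1}\le Cb_j^p+\tfrac12b_j .
\]
Because $p>1$, we have $b_{j+1}\le\frac34b_j$ for all $j$ if $\eta_1$ and $r_1$ are small. So $\eta(x,2^{-j}r)\to0$ at every $x\in B_r(x_0)$. By Lebesgue's differentiation theorem, $\zeta=0$ almost everywhere in $B_r(x_0)$. This proves the claim. Part (ii) follows, since $\zeta\le1_{\R^d\setminus\Omega_*}$.

For fixed $r$, the functions $\eta_n(\cdot,r)$ are equi-Lipschitz, so they converge uniformly. Given $J$ and $n$ large, we can thus apply \eqref{e:decay} to $u_n$ on $J$ consecutive dyadic scales around every $x\notin\Omega_*$. Letting $J\to\infty$ gives $\sup_{\R^d\setminus\Omega_*}u_n\to0$. Since $\max u_n=1$, the set $\Omega_*$ is not empty. The maximum principle in $\Omega_*$ and Lemma \ref{l:rough} now give
\[
u_n\le\lambda_nG^{L_n}_{\Omega_*}u_n+o(1)=z+o(1)\qquad\text{uniformly in }\R^d .
\]
Hence $\max z\ge1$ and $\bar u\le z$. It follows that $z\le\lambda G_{\Omega_*}z$, and Lemma \ref{l:eigen}(ii) applies.
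\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
\emph{Step 1.} Suppose that $L_n\to L$ and that $U_n\subset B$ are open, with $|U_n|\le V'\le V$ and $\limsup\lambda_1^{L_n}(U_n)\le\lambda_*(V)$. We claim that there is an open $\Omega_*\subset B$ satisfying \eqref{e:density}, with $|\Omega_*|\le V'$ and $\lambda_1(\Omega_*)\le\lambda_*(V)$.

Consider the open subsets of $B$ with $\lambda_1^{L_n}<\lambda_1^{L_n}(U_n)+1/n$. Each of them compactly contains a smooth connected set with the same property. So we can choose a smooth connected $D_n\Subset B$ in this class whose volume is at most $V'$ and within $1/n$ of the infimum over the class. This set is $(1/n)$-optimal for large $n$, and Proposition \ref{p:limit} proves the claim.

\emph{Step 2.} Choose smooth sets $U_n\Subset B$ with $|U_n|\le V$ and $\lambda_1(U_n)\to\lambda_*(V)$. By Lemma \ref{l:eigen}(i), we can choose $L_n\to L$ with $\lambda_1^{L_n}(U_n)\to\lambda_*(V)$. Step 1 gives a set $\Omega_*$ satisfying \eqref{e:density}, with $|\Omega_*|\le V$ and $\lambda_1(\Omega_*)=\lambda_*(V)$. The eigenfunction $u_*$ and its H\"older bound come from Lemmas \ref{l:eigen}(i) and \ref{l:rough}.

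\emph{Step 3.} Every regular $U\subset B$ with $|U|\le V$ and $\lambda_1(U)\le\lambda_*(V)$ is connected and has volume $V$. To see this, let $U'$ be a component on which the eigenfunction is positive. It is regular and has the same eigenvalue. If $|U'|<V$, then $U'$ has a boundary point in the connected set $B$. Adding a small ball there lowers the eigenvalue below $\lambda_*(V)$, by Lemma \ref{l:eigen}(iii), which is impossible. So $|U'|=V$ and $U=U'$. In particular $\Omega_*\in\mathcal C_V$, and $\Omega_*$ is connected.

\emph{Step 4.} Let $\Omega\in\mathcal C_V$ be any minimizer. Choose smooth connected sets $D_n\Subset\Omega$ and $L_n\to L$ with $\lambda_1^{L_n}(D_n)\to\lambda_*(V)$. These sets are $\eps_n$-optimal for some $\eps_n\to0$. Otherwise Step 1 would apply along a subsequence with some $V'<V$, contradicting Step 3. Proposition \ref{p:limit} and Step 3 give a minimizer $\Omega_*\in\mathcal C_V$, with all the stated properties, such that $|\Omega_*\setminus\Omega|=0$. The two volumes are equal, so $|\Omega\setminus\Omega_*|=0$. Since $\Omega$ is open, \eqref{e:density} forces $\Omega\subset\Omega_*$.
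\end{proof}

Applying Step 3 to the minimizer for a smaller volume, we also see that under (a), (b) or (c),
\begin{equation}\label{e:strict}
\lambda_*(V')>\lambda_*(V)\qquad\text{for }0<V'<V .
\end{equation}

\section{Growth at boundary points}\label{s:growth}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Normalize $\max u_*=\max m_*=1$. Apply Step 4 above with $\Omega=\Omega_*$. By \eqref{e:density}, the set it produces is $\Omega_*$ itself. So $\Omega_*$ is the limit in Proposition \ref{p:limit} of sets $D_n$, with $\lambda=\lambda_1(\Omega_*)$.

Test $-Lz=\lambda\bar u$ with $m_*$. This gives $\int(z-\bar u)m_*=0$, so $\bar u=z$. Thus $\bar u$ is an eigenfunction with maximum $1$, and $u_n\rightharpoonup u_*$. The adjoint operators are also in divergence form, so the proof of Proposition \ref{p:limit}(iii) applies to the adjoint eigenfunctions $m_n$. In the same way, $m_n\rightharpoonup m_*$.

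Fix $x_0$ and $r$ as in the theorem, and define $\rho$ by $\kappa\rho^d=4|B_{2r}|$. For large $n$, Lemma \ref{l:many} gives $k\ge c\rho^{1-d}$ balls $B_{2\rho}(x_i)$ that satisfy \eqref{e:balanced} for $D_n$ and are disjoint from $B_{2r}(x_0)$. Fill all of them, and integrate \eqref{e:slack} over $\R^d$. In divergence form $L_nv$ has total mass zero, so
\[
\rho^{d-2}\sum_{i=1}^k\sup_{B_\rho(x_i)}u_n\le C\lambda_n\int v\le C .
\]
The same bound holds for $m_n$. Hence, for some $i$, both $u_n$ and $m_n$ are at most $C\rho$ on $B_\rho(x_i)$. For this $i$ we have $I(x_i,\rho)\le C\rho^d$.

Now apply Lemma \ref{l:exchange}, emptying $B_\rho(x_i)$ and filling $B_{2r}(x_0)$. Since $\eta_n(x_0,r)\ge c$ for large $n$, we obtain $I(x_0,r)\le Cr^d$. Therefore
\[
\fint_{B_r(x_0)}u_n\ \fint_{B_r(x_0)}m_n\le Cr^2 ,
\]
and this passes to the limit. Extended by zero, $u_*$ and $m_*$ are nonnegative subsolutions. The local maximum principle bounds their suprema on $B_{r/2}(x_0)$ by their averages on $B_r(x_0)$, which proves the theorem.
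\end{proof}

\section{Non-existence above the threshold}\label{s:nonexist}

Let $B$ be a ball. We may assume $\theta=1$ and $\Theta=K>(d+1)/(d-1)$. Fix $N$ and $\beta\in(0,1)$ with
\begin{equation}\label{e:N}
d(1+\beta)<N<(d-1)K-1 .
\end{equation}

Given $y\in\R^d$ and $0<s<r/4$, write $\rho=|x-y|$ and $e=(x-y)/\rho$. A \emph{cell} with core radius $s$ is the ball $B_r(y)$ with the coefficients
\[
A=e\otimes e+k(\rho)(I-e\otimes e).
\]
Here $k$ is smooth, $1\le k\le K$, $k=K$ on $[s,r/2]$, and $k=1$ near $0$ and near $r$. These matrices satisfy $(\tr A)^2-(d-1)\tr(A^2)=2(d-1)k-d+2\ge d$. So \eqref{e:cordes} holds with $\eps_0=K^{-2}$.

A \emph{finite medium} is a coefficient field equal to $I$ outside finitely many cells with disjoint closures. It is smooth, so case (c) applies to it. A computation in polar coordinates gives
\begin{equation}\label{e:weight}
\tr(AD^2u)=W^{-1}\nabla\cdot(WA\nabla u),
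\end{equation}
where $W=1$ outside the cells and $W=\exp\big(-(d-1)\int_\rho^r(k(t)-1)t^{-1}\dd t\big)$ in each cell. Thus the eigenvalues of a finite medium are given by a weighted Rayleigh quotient.

We indicate the coefficients by a superscript and write $\hat\lambda=\min(\lambda_1,\bar\lambda)$. Recall that $\lambda_*(V)\le\bar\lambda-2$ for all these operators. In the next two lemmas, $A_0$ is a finite medium, $y\in B$ lies outside the closures of its cells, and $A_1$ is obtained from $A_0$ by adding a cell $B_r(y)$ whose closure is disjoint from theirs. The first lemma says that a small cell changes all principal eigenvalues very little.

\begin{lemma}\label{l:stable}
There is $\omega(r)\to0$ as $r\to0$, independent of $s$, such that $|\hat\lambda^{A_1}(\Omega)-\hat\lambda^{A_0}(\Omega)|\le\omega(r)$ for all open $\Omega\subset B$.
\end{lemma}

\begin{proof}
It suffices to consider smooth $\Omega$. Suppose that one of the two operators has principal eigenvalue $\lambda<\bar\lambda$, with eigenfunction $u\ge0$ and $\max u=1$. Since $d\ge2$, there is a Lipschitz function $0\le\phi\le1$ that vanishes in $B_r(y)$, equals $1$ outside $B_{\sqrt r}(y)$, and satisfies $\int|\nabla\phi|^2\to0$ as $r\to0$. By \eqref{e:weight},
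\[
\int WA\nabla(u\phi)\cdot\nabla(u\phi)=\lambda\int Wu^2\phi^2+\int Wu^2A\nabla\phi\cdot\nabla\phi .
\]
The integrands vanish in $B_r(y)$, and outside this ball $A$ and $W$ are the same for both media. By \eqref{e:v0}, $\int Wu^2\phi^2$ is bounded below by a positive constant depending on $A_0$, once $r$ is small. So the Rayleigh quotient of $u\phi$ for the other operator is at most $\lambda+\omega(r)$.
\end{proof}

The second lemma says that no nearly optimal set contains a neighborhood of a cell with a small core.

\begin{lemma}\label{l:gap}
Fix $r$ with $B_{4r}(y)\Subset B$. If $s$ is small enough, there is $\gamma>0$ such that
\[
\hat\lambda^{A_1}(\Omega)\ge\lambda_*^{A_1}(V)+\gamma\qquad\text{for all }\Omega\in\mathcal C_V\text{ with }B_{4r}(y)\subset\Omega .
\]
\end{lemma}

\begin{proof}
Let $L$ be the operator with coefficients $A_1$, and center all balls $B_a$ at $y$. Constants may depend on $A_0$, $y$ and $r$, but not on $s$ or $\Omega$. We may assume $\lambda_1(\Omega)<\bar\lambda$. Let $D$ be any smooth open set with $B_{3r}\subset D\Subset\Omega$ and $\lambda=\lambda_1(D)<\bar\lambda$. We will find a competitor $v$ with
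\begin{equation}\label{e:goal}
|\supp v|\le V-\tfrac12|B_s| .
\end{equation}
By \eqref{e:competitor}, this gives $\lambda\ge\lambda_*(V-|B_s|/3)$. The lemma then follows by taking the infimum over $D$ and using \eqref{e:strict}, case (c), for the smooth operator $L$.

Let $u$ be an eigenfunction that is positive in exactly one component $D'$ of $D$. If $D'$ does not contain $B_{3r}$, it is disjoint from $B_{3r}$, and $v=u$ satisfies \eqref{e:goal}. So assume $B_{3r}\subset D'$.

\emph{Step 1: adding volume.} The balls $(1-t)B_{3r}+tB$ increase continuously from $B_{3r}$ to $B$ as $t$ goes from $0$ to $1$. For small $s$, one of them, $O\Subset B$, has the property that $Z=O\setminus D'$ has measure $|B_s|/2$. Let $\delta(x)=\dist(x,\partial O)$. Let $h$ be as in Lemma \ref{l:fill}, and multiply $u$ by a constant so that $h(y)=1$. By (H3), $c\le h\le C$ in $B_{2r}$. Since $Lh\le0$, (H1) and the usual radial barrier in Hopf's lemma give $h\ge c\delta$ in $O$.

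The function $w=h-u$ is a nonnegative supersolution in $O$, and $w\ge c\delta$ on $Z$. Let $g=\inf_{B_r}w$. We claim that
\begin{equation}\label{e:weighted}
\int_{O\setminus B_{2r}}w\,\delta^{\beta-1}\le Cg .
\end{equation}
Outside $B_r$, the coefficients of $L$ are those of the fixed smooth medium $A_0$. Let $\phi=\delta^{1+\beta}\chi(\delta)$, where $\chi\ge0$ is smooth, $\chi=1$ on $[0,r/2]$, and $\chi=0$ on $[r,\infty)$. Then $\phi$ vanishes in $B_{2r}$. There is $\delta_0\in(0,r/2)$ such that $L^*\phi\ge c\delta^{\beta-1}$ where $\delta<\delta_0$, and $|L^*\phi|\le C$ elsewhere. Since $\phi$ is a $W^{2,1}$ limit of nonnegative test functions in $O$, we have $\int wL^*\phi\le0$. Hence the left side of \eqref{e:weighted} is at most $C\int_Ew$, where $E=\{x\in O:\delta\ge\delta_0\}\setminus B_{2r}$. The set $E$ is connected and stays at a fixed distance from $B_r$ and $\partial O$. Lemma \ref{l:p}(c) for $A_0$, applied along chains of balls, gives $\int_Ew\le C\inf_{\partial B_{2r}}w$. The last infimum is at most $g$ by the minimum principle. This proves \eqref{e:weighted}.

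Now $Z\subset O\setminus B_{2r}$, and $|\{x\in O:\delta<a\}|\le Ca$ for all $a>0$. So \eqref{e:weighted} yields
\[
g\ge c\int_Z\delta^\beta\ge c|Z|^{1+\beta}=cs^{d(1+\beta)} .
\]
Lemma \ref{l:fill} therefore gives a competitor $v_1$, with $u\le v_1\le h$, such that
\[
Lv_1+\lambda v_1\ge cs^{d(1+\beta)}1_{B_r}.
\]

\emph{Step 2: removing the core.} Fix a constant $C_0$ larger than the upper bound for $h$ in $B_{2r}$. Let $H=C_0(s/\rho)^N\psi(\rho)$, where $\psi\ge0$ is a smooth cutoff with $\psi=1$ on $[0,r/4]$ and $\psi=0$ on $[r/2,\infty)$. For $s\le\rho\le r/4$,
\[
LH+\lambda H=\Big(\lambda-N\big((d-1)K-1-N\big)\rho^{-2}\Big)H .
\]
By \eqref{e:N}, this is negative when $\rho$ is below a fixed constant. Hence $LH+\lambda H\le Cs^N1_{B_r}$ outside $B_s$. Using \eqref{e:N} again, for small $s$ we get
\[
(L+\lambda)(v_1-H)\ge\big(cs^{d(1+\beta)}-Cs^N\big)1_{B_r}\ge0\qquad\text{outside }B_s .
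\]
Since $v_1<H$ near $\partial B_s$, the function $v=(v_1-H)_+1_{\R^d\setminus B_s}$ is a competitor. It is nontrivial because $v\ge u>0$ in $B_{3r}\setminus B_r$. Its support has measure at most $|D'|+|Z|-|B_s|$, which proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonexist}]
Enumerate the balls $O_j\Subset B$ with rational center and radius, and fix $\nu\in(0,V)$. Starting from $A_0=I$, we construct finite media $A_j$ and numbers $\gamma_j>0$.

If $O_j$ is covered by the closures of the cells of $A_{j-1}$, put $A_j=A_{j-1}$ and $\gamma_j=1$. Otherwise choose $y_j\in O_j$ outside these closures. Choose $r_j$ so small that $\overline{B_{4r_j}(y_j)}$ lies in $O_j$ and misses the closures of the earlier cells, that $|B_{r_j}|\le2^{-j}\nu$, and that Lemma \ref{l:stable} for $A_{j-1}$ gives
\[
\omega(r_j)\le2^{-j}\min_{i<j}\gamma_i/3 .
\]
The last condition is void for $j=1$. Add the cell $B_{r_j}(y_j)$, with a core so small that Lemma \ref{l:gap} applies. This defines $A_j$ and $\gamma_j$.

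The cells are disjoint, so $A_j$ converges pointwise to a field $A$. It satisfies $I\le A\le KI$ and \eqref{e:cordes}, and it equals $I$ outside a set of measure at most $\nu$. By Lemma \ref{l:eigen}(i), $\lambda_1^{A_j}(D)\to\lambda_1^A(D)$ for every smooth $D$. Summing the errors and taking infima over $D$, we obtain
\begin{equation}\label{e:close}
|\hat\lambda^A(\Omega)-\hat\lambda^{A_j}(\Omega)|\le\gamma_j/3\qquad\text{for all open }\Omega\subset B\text{ and all }j .
\end{equation}
In particular $\lambda_*^A(V)\le\lambda_*^{A_j}(V)+\gamma_j/3$.

Let $\Omega\in\mathcal C_V$. Since $\nu<V$, some point of $\Omega$ lies in the closure of no cell. Choose $j$ such that $O_j$ contains this point and $O_j\subset\Omega$. A cell was then added at step $j$, and $B_{4r_j}(y_j)\subset\Omega$. By Lemma \ref{l:gap} and \eqref{e:close},
\[
\lambda_1^A(\Omega)\ge\hat\lambda^{A_j}(\Omega)-\frac{\gamma_j}3\ge\lambda_*^{A_j}(V)+\frac{2\gamma_j}3\ge\lambda_*^A(V)+\frac{\gamma_j}3 .
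\]
So $\Omega$ is not a minimizer.
\end{proof}

\end{document}
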